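\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\begin{document}

\title{Large magnetic domains without a confinement hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sum of the perimeter and the magnetostatic energy of a uniformly magnetized set in $\R^n$ as its volume tends to infinity. Kn\"upfer and Stantejsky found the $\Gamma$--limit for $n=2,3$, assuming that the rescaled sets stay in a fixed ball. We prove compactness and identify the $\Gamma$--limit for every $n\ge2$, with no assumption on the supports. For $n=3$ we also determine the $\Gamma$--limit of next order. It shows that the rescaled minimizers converge in $L^1$, up to translations, to a solid cycloid of revolution. Finally, we show that rescaled minimizers have uniformly bounded length in every dimension.
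\end{abstract}

\maketitle

\section{Introduction}

A region $\Omega\subset\R^n$ magnetized in the direction $e_1$ costs energy through its boundary and through its stray field. After non--dimensionalization the total is
\begin{equation}\label{energy}
\cE(\Omega)=\int_{\R^n}|\nabla\chi_\Omega|+\int_{\R^n}|\nabla\Delta^{-1}\partial_1\chi_\Omega|^2\,dx,\qquad |\Omega|=\mu .
\end{equation}
This is a model for a nucleus of reversed magnetization in a uniaxial ferromagnet, and for a saturated ferrofluid drop. When $\mu$ is large, the second term stretches the domain into a needle.

Existence of minimizers for all $n$ and $\mu$, and the scaling of their energy for $n=3$, are due to Kn\"upfer and Nolte \cite{KN}. For $n=2,3$, Kn\"upfer and Stantejsky \cite{KS} derived a $\Gamma$--limit for the area of the cross--sections of the anisotropically rescaled domain. Their theorem requires the rescaled sets to lie in a fixed ball. Since this is not known for minimizers, it determines neither their shape nor the constant in the ground state energy. The $\Gamma$--limit for $n\ge4$ is left open in \cite{KS}. The authors also expect minimizers to be equibounded and rotationally symmetric.

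In this paper we remove the hypothesis on the support and treat all dimensions. In the physical case $n=3$ we go one order further, because the leading order does not see where the cross--sections are located. We obtain
\begin{equation}\label{expansion}
\min_{|\Omega|=\mu}\cE(\Omega)=e_3\,\mu^{\frac57}\big(\ln\mu+3\ln\ln\mu+c_*+o(1)\big)^{\frac17},
\qquad e_3=\frac{14}5\Big(\frac{5\pi^2}{8\sqrt7}\Big)^{\frac27},
\end{equation}
with $c_*$ given by explicit integrals. We also show that the rescaled minimizers converge to the body obtained by rotating an affinely stretched arch of a cycloid about its base.

\textbf{Notation.} We put $d=n-1$ and write $x=(t,y)\in\R\times\R^d$, with dual variable $\xi=(\om,\eta)$. The Fourier transform is unitary, and $\|A\|_{\dot H^{1/2}}^2=\int|\om||\wh A|^2$. The slice $u(t,\cdot)$ is denoted by $u(t)$ and its integral by $\A[u](t)$. The total mass of a nonnegative function or measure $v$ is $|v|$. Constants $C,c>0$ do not depend on $\eps$. Limits $\eps\to0$ are taken along sequences, and subsequences are not relabelled.

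\section{Setting and statement of results}

\textbf{Setting and rescaled model.} For $0\le\eps\le1$ let
\[
P_\eps[u]=\int\sqrt{|\nabla_yu|^2+\eps^2|\partial_tu|^2},\qquad
Q_\eps[u]=\int\frac{\om^2}{\eps^2\om^2+|\eta|^2}\,|\wh u|^2\,d\xi .
\]
For small $\eps>0$ we set $\La=|\ln\eps|$ and
\[
\gamma=\eps\quad(n=2),\qquad \gamma=\frac1{7\La}\quad(n=3),\qquad\gamma=1\quad(n\ge4).
\]
Given a large volume $\mu$, define $\eps$, $R$, $L$ by $R=\gamma\eps^{-2}$, $L=\gamma\eps^{-3}$ and $R^dL=\mu$. For $u(t,y)=\chi_\Omega(Lt,Ry)$ we then have
\[
\cE(\Omega)=R^{d-1}L\,E_\eps[u],\qquad E_\eps:=P_\eps+\gamma Q_\eps ,
\]
and $u$ belongs to $\cA=\{u\in BV(\R^n;\{0,1\}):|u|=1\}$. These are the scales of \cite{KS}, up to factors $1+o(1)$ when $n=3$.

The limit is built from objects that we call \emph{needles}. They and their energies $F_n\in[0,\infty]$ are defined as follows.
\begin{itemize}
\item For $n=2$, a needle is a finite nonnegative measure $m=dt\otimes m_t$ on $\R^2$. We put $\A[m](t)=|m_t|$ and
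\[
F_2[m]=2\int_\R\#\spt m_t\,dt+Q_1[m].
\]
\item For $n=3$, a needle is a function $0\le A\in L^1(\R)$. We put $\A[A]=A$ and
\[
F_3[A]=2\sqrt\pi\int_\R\sqrt A\,dt+\kappa\int_\R|A'|^2\,dt,\qquad\kappa=\frac1{14\pi}.
\]
\item For $n\ge4$, a needle is a function $v\in L^1(\R^n;\{0,1\})$, and
\[
F_n[v]=P_0[v]+Q_0[v]=\int|\nabla_yv|+\int_\R\|\partial_tv(t)\|^2_{\dot H^{-1}(\R^d)}\,dt .
\]
\end{itemize}
The limit functionals of \cite{KS} are $F_3$ and
\[
F_2[A\otimes\delta_0]=2|\{A>0\}|+\tfrac12\|A\|^2_{\dot H^{1/2}}.
\]

\textbf{Main results.} A sequence of bounded energy splits into needles without losing mass.

\begin{theorem}[Compactness]\label{thm-comp}
Let $n\ge2$, $u_\eps\in\cA$ and $E_\eps[u_\eps]\le C$. Along a subsequence there are at most countably many nonzero needles $v_j$ and points $x^j_\eps=(t^j_\eps,y^j_\eps)$ such that $\sum_j|v_j|=1$,
\[
\Big\|\A[u_\eps]-\sum_j\A[v_j](\cdot-t^j_\eps)\Big\|_{L^1(\R)}\to0,
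\qquad
\sum_jF_n[v_j]\le\liminf_{\eps\to0}E_\eps[u_\eps].
\]
If $n\ge4$, then also $u_\eps-\sum_jv_j(\cdot-x^j_\eps)\to0$ in $L^1(\R^n)$.
\end{theorem}

For $A\ge0$ with $\int A=1$ we define
\[
\overline F_n[A]=\inf\Big\{\sum_jF_n[v_j]\ :\ \sum_j\A[v_j]=A\Big\},
\]
where the infimum is over finite or countable families of needles.

\begin{theorem}[Gamma-limit]\label{thm-gamma}
Let $n\ge2$, and let $A\ge0$ with $\int A=1$.
\begin{enumerate}
\item If $u_\eps\in\cA$ and $\A[u_\eps]\to A$ in $L^1(\R)$, then $\liminf E_\eps[u_\eps]\ge\overline F_n[A]$.
\item There are $u_\eps\in\cA$ with $\A[u_\eps]\to A$ in $L^1(\R)$ and $\limsup E_\eps[u_\eps]\le\overline F_n[A]$.
\end{enumerate}
For $n\ge4$, moreover, $E_\eps$ $\Gamma$--converges to $F_n$ on the characteristic functions of unit mass, with respect to $L^1(\R^n)$.
\end{theorem}

Splitting into several needles does lower the energy of some profiles. If $\mathsf P$ and $\mathsf N$ are the two terms of $F_3[A]$, then $2F_3[A/2]=\sqrt2\,\mathsf P+\mathsf N/2$, which is less than $F_3[A]$ for short, thick profiles. So the lower bound of \cite{KS} is false without a support hypothesis, and the functional has to change. Ground states, however, consist of one needle. Let
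\[
e_n=\inf\{F_n[v]:|v|=1\}.
\]

\begin{theorem}[Solutions of the limit problems]\label{thm-limit}
For $n\ge2$, the infimum $e_n\in(0,\infty)$ is attained and $\inf_\cA E_\eps\to e_n$. If $u_\eps\in\cA$ and $E_\eps[u_\eps]\to e_n$, then, after translations and along a subsequence, $\A[u_\eps]\to\A[v]$ in $L^1(\R)$ for a minimizer $v$ of $F_n$. For $n\ge4$ we also have $u_\eps\to v$ in $L^1(\R^n)$. For $n=2,3$ the minimizer is unique up to translations:
\begin{enumerate}
\item For $n=2$ it is $A_*\otimes\delta_0$, where
\[
A_*(t)=\frac2{\pi\ell_2^2}(\ell_2^2-t^2)_+^{1/2},\qquad\ell_2=(2\pi)^{-1/3},\qquad e_2=6\ell_2 .
\]
\item For $n=3$ it is $A_*=\pi r_*^2$, where $r_*$ vanishes outside $I_*=(-\ell_3,\ell_3)$ and has the graph
\begin{equation}\label{cycloid}
t=\frac{\ell_3}\pi(\phi+\sin\phi),\qquad r_*=\frac{\rho_*}2(1+\cos\phi),\qquad|\phi|<\pi .
\end{equation}
The constants are
\[
\rho_*=\Big(\frac{8\sqrt7}{5\pi^2}\Big)^{2/7}\approx0.785,\qquad
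\ell_3=\frac{\pi\rho_*^{3/2}}{2\sqrt7}\approx0.413,\qquad
e_3=\frac{14}{5\rho_*}\approx3.566 .
\]
\end{enumerate}
\end{theorem}

These values correct those in Theorem 2.4 of the arXiv version of \cite{KS}. For $n=3$ the half--length given there is $\ell\approx0.202$. But every profile of unit mass supported in $[-\ell,\ell]$ has $F_3\ge3\kappa/(2\ell^3)>4$.

For $n=3$ the axis of the needle is determined at the next order. Given $Y:I_*\to\R^2$, let $u_Y$ be the characteristic function of $\{t\in I_*,\ |y-Y(t)|<r_*(t)\}$, and write $u_*$ when $Y=0$. For $A=\pi r^2$, and with Euler's constant $\gamma_E$, put
\[
w[A]=\frac1{2\pi}\int_{\{A>0\}}|A'|^2\Big(\ln\frac2r-\gamma_E\Big)dt-\frac1{2\pi}\int_\R\om^2\ln|\om|\,|\wh A|^2\,d\om .
\]

\begin{theorem}[Second order and shape of minimizers]\label{thm-second}
Let $n=3$, and let $G_\eps=\La(E_\eps-e_3)$ on $\cA$.
\begin{enumerate}
\item Sequences with $G_\eps[u_\eps]\le C$ are precompact in $L^1(\R^3)$ up to translations.
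\item The functionals $G_\eps$ $\Gamma$--converge in $L^1(\R^3)$. The limit equals
\[
\frac17\,w[A_*]+\frac1{14}\int_{I_*}A_*|Y'|^2\,dt
\]
on translates of $u_Y$ with $Y\in H^1_{\rm loc}(I_*;\R^2)$, and $+\infty$ elsewhere.
\end{enumerate}
In particular \eqref{expansion} holds with $c_*=7w[A_*]/e_3$. Minimizers of $E_\eps$, and all sequences within $o(1/\La)$ of the minimal energy, converge to $u_*$ in $L^1(\R^3)$ after translations.
\end{theorem}

The tolerance $o(1/\La)$ is optimal, as the sets $u_Y$ show. Our last result rules out long thin tails.

\begin{theorem}[Length of minimizers]\label{thm-length}
Let $n\ge2$, let $u_\eps$ minimize $E_\eps$ in $\cA$, and let $J_\eps$ be the smallest closed interval with $\spt u_\eps\subset J_\eps\times\R^d$. Then $\limsup|J_\eps|<\infty$. For $n=2,3$ we have $|J_\eps|\to2\ell_n$.
\end{theorem}

\textbf{Comparison to previous results.} The rescaling and the one--dimensional functionals come from \cite{KS}. There the lower bound is obtained by a Taylor expansion of $\wh u$ at $\eta=0$, which needs the bounded support. For $n=3$ we instead write the field energy as an average over transversal scales and prove a sharp inequality at each scale (Proposition \ref{prp-scale}).

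A functional of the form $F_3$ appears in the study of needles in a slab by Kn\"upfer and Muratov \cite[Sec.~5]{KM}. Its minimization amounts to a case of Sz.-Nagy's inequality \cite{Nagy}, and we carry it out with the device of Modica and Mortola \cite{MM}. The functional $F_n$ for $n\ge4$ has the form of the reduced energy of Otto and Viehmann \cite{OV} for branching in a three--dimensional slab. Interpolating between perimeter and field energy is a standard tool in that subject \cite{CKO}. The functional $F_2$ is a relative of the $SBV$ limit found by Conti, Diermeier and Zwicknagl \cite{CDZ} for martensites, where approximation by finitely many segments is also a main step. Lemma \ref{lem-conc} follows the concentration--compactness method of Lions \cite{Lions}.

\textbf{What remains of the support problem.} None of our theorems assumes a bound on the support. Theorem \ref{thm-length} proves the equiboundedness expected in \cite{KS} in the direction of the magnetization. We do not prove it in the transversal directions. For $n\ge3$ we obtain only the tightness implied by $L^1$ convergence, and for $n=2$ we do not control the axis on the scale $R$. Exact rotational symmetry at finite volume and the form of the minimizers of $F_n$ for $n\ge4$ also remain open.

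\section{Proofs}

\subsection{Preliminaries}

For $s>0$ and functions $f,g$ on $\R^d$ we use the scalar product
\[
\langle f,g\rangle_s=\iint e^{-|y-y'|^2/4s}f(y)g(y')\,dy\,dy',\qquad
\|f\|_s^2=(4\pi s)^{d/2}\int e^{-s|\eta|^2}|\wh f|^2\,d\eta .
\]
For $f,g\ge0$ it is nondecreasing in $s$ and at most $|f||g|$. Put
\[
\Delta(u,s,\sigma)=\sup_{|h|\le\sigma}\int\|u(t+h)-u(t)\|_s^2\,dt .
\]

\begin{lemma}[Concentration]\label{lem-conc}
Let $u_\eps\in\cA$, $P_0[u_\eps]\le C$ and $s_\eps\ge1$. Let $\nu_\eps$ be the image of $u_\eps\,dx$ under $(t,y)\mapsto(t,y/\sqrt{s_\eps})$. Suppose that there are $s'_{\eps,\sigma}\in[1,s_\eps]$ with
\[
\lim_{\sigma\to0}\limsup_{\eps\to0}\Delta(u_\eps,s'_{\eps,\sigma},\sigma)=0 .
\]
Then, along a subsequence, there are points $x^j_\eps$ with $|x^i_\eps-x^j_\eps|\to\infty$ for $i\ne j$, and nonzero measures $\nu^j$ with $\sum_j|\nu^j|=1$, such that $\nu^j_\eps:=\nu_\eps(\cdot+x^j_\eps)\to\nu^j$ vaguely. If $0\le a_\eps\to a$ a.e., then
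\begin{equation}\label{superadd}
\liminf_{\eps\to0}\int a_\eps|\wh{\nu_\eps}|^2\,d\xi\ge\sum_j\int a\,|\wh{\nu^j}|^2\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
Order the unit lattice cubes of $\R^n$ by decreasing $\nu_\eps$--measure. Let $g\le u=u_\eps$ be the part of $u$ that is mapped outside the first $K$ cubes. We claim that
\begin{equation}\label{novanish}
\lim_{K\to\infty}\limsup_{\eps\to0}|g|=0 .
\end{equation}
Let $s'=s'_{\eps,\sigma}$ and $X=\int\|g(t)\|_{s'}^2dt$, and let $\bar u(t)$ be the mean of $u$ over $(t-\sigma,t+\sigma)$. Each remaining cube has measure at most $1/K$, and the Gaussian is summable over the lattice. Hence $\int\langle g,\bar u\rangle_{s_\eps}dt\le C/(\sigma K)$, and
\[
X\le\int\langle g,u\rangle_{s'}\,dt\le\sqrt{X\,\Delta(u,s',\sigma)}+\frac C{\sigma K}.
\]
Thus $\lim_K\limsup_\eps X=0$.

For a unit cube $q\subset\R^d$ let $g_q=\int_qg(t)$, and fix $\theta>0$. If $g_q\le\theta$, the embedding $BV(q)\subset L^{d/(d-1)}(q)$ gives $g_q\le C\theta^{1/d}\|u(t)\|_{BV(q)}$. Otherwise $g_q\le g_q^2/\theta$. Since $\sum_qg_q^2\le C\|g(t)\|_{s'}^2$, we get $|g|\le C\theta^{1/d}+CX/\theta$. This proves \eqref{novanish}.

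Pass to a subsequence along which the relative position of the $i$th and $k$th cubes is eventually constant or diverges, for all $i,k$. Choose one cube from each class of cubes at bounded distance, and let $x^j_\eps$ be its centre. Extract vague limits and discard those that vanish. Their masses sum to at most $1$ because the centres diverge from each other, and to at least $1$ by \eqref{novanish}.

Since no mass is lost, $\wh{\nu_\eps}-\sum_je^{-ix^j_\eps\cdot\xi}\wh{\nu^j}\to0$ pointwise and boundedly. Replace $a_\eps$ by $\min\{a_\eps,T\}\chi_{B_T}$ and expand the square. The mixed terms tend to zero by the Riemann--Lebesgue lemma. Letting $T\to\infty$ gives \eqref{superadd}.
\end{proof}

A characteristic function satisfies $\|u(\cdot+(0,z))-u\|_{L^2}^2\le|z|P_0[u]$. Averaging over $z$ against a Gaussian of width $b$ yields
\begin{equation}\label{highfreq}
\int_{|\eta|>1/b}|\wh u|^2\,d\xi\le CbP_0[u].
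\end{equation}

\begin{lemma}[Compactness of the sets]\label{lem-sets}
Let $u_\eps\in\cA$ satisfy
\[
P_0[u_\eps]+\int\frac{\om^2|\wh{u_\eps}|^2}{1+\eps^2\om^2+|\eta|^2}\,d\xi\le C .
\]
Then Lemma \ref{lem-conc} applies with $s_\eps=1$, and the $\nu^j$ are characteristic functions $v_j$. Moreover $u_\eps-\sum_jv_j(\cdot-x_\eps^j)\to0$ in $L^1$, and $\sum_jP_0[v_j]\le\liminf P_0[u_\eps]$.
\end{lemma}

\begin{proof}
By \eqref{highfreq} and $|e^{ih\om}-1|^2\le\min\{4,h^2\om^2\}$,
\[
\|u_\eps(\cdot+he_1)-u_\eps\|_{L^2}^2\le C\big(b+\eps^2+h^2(1+b^{-2})\big).
\]
With $b=|h|^{2/3}$ this gives the hypothesis of Lemma \ref{lem-conc}. By the Riesz--Kolmogorov theorem it also gives $u_\eps(\cdot+x^j_\eps)\to v_j$ in $L^1_{\rm loc}$. The last two assertions follow from $\sum|v_j|=1$ and from lower semicontinuity on large disjoint balls.
\end{proof}

For $n=3$ we decompose $Q_\eps$ into transversal scales. With $q=2\eps^2\om^2+|\eta|^2$ let
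\[
D_s[u]=4\pi s\int\om^2e^{-sq}|\wh u|^2\,d\xi,\qquad
Z[u]=\int\frac{\eps^2\om^4}{q\,(\eps^2\om^2+|\eta|^2)}|\wh u|^2\,d\xi .
\]
Then
\begin{equation}\label{scales}
Q_\eps[u]=Z[u]+\frac1{4\pi}\int_0^\infty D_s[u]\,\frac{ds}s .
\end{equation}
The factor $2$ in $q$ sets aside the term $Z$, which pays for smoothing in $t$. Indeed, define $V$ by $\wh V=e^{-s\eps^2\om^2}\wh u$, so that $V$ is a Gaussian average of $u$ in $t$. Since $(1-e^{-s\eps^2\om^2})e^{-s|\eta|^2/2}\le C\eps^2\om^2/q$, we have
\begin{equation}\label{smoothing}
\int\|\partial_tV(t)\|_s^2\,dt=D_s[u],\qquad\int\|u(t)-V(t)\|_s^2\,dt\le Cs\eps^2Z[u].
\end{equation}

\subsection{Proof of Theorem \ref{thm-comp}}

We bound $P_0[u_\eps]$ and $\gamma Q_\eps[u_\eps]$ separately from below by the corresponding parts of $\sum_jF_n[v_j]$. For $n\ge4$ everything follows from Lemma \ref{lem-sets} and \eqref{superadd}.

For $n=2,3$ we will apply Lemma \ref{lem-conc} and show that $\nu^j=dt\otimes\nu^j_t$ with
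\begin{equation}\label{slicewise}
\int\zeta\,d\nu^j_{\eps,t}\to\int\zeta\,d\nu^j_t\quad\text{in }L^1_{\rm loc}(dt),\qquad\text{for all }\zeta\in C_c^\infty(\R^d).
\end{equation}
This implies the statement on $\A[u_\eps]$. Indeed, finitely many disjointly supported cutoffs of the form $\psi(t)\zeta(y)$, centred at the points $x^j_\eps$, capture all but an arbitrarily small part of the mass, both of $\nu_\eps$ and of the $\nu^j$. On these parts we use \eqref{slicewise}.

\emph{The case $n=3$.} Let $\varphi(r)=re^{-r}$ and
\[
\Theta_s=\iint\varphi(|y-y'|^2/s)\,u_\eps(x)u_\eps(x')\,dx\,dx' .
\]
Then $\int_0^\infty\Theta_s\,ds/s=1$. The interval $[\La,(\eps\La)^{-2}]$ has measure $2\La-3\ln\La$ with respect to $ds/s$. By \eqref{scales} it contains some $s=s_\eps$ with
\begin{equation}\label{goodscale}
\kappa D_s[u_\eps]+\sqrt\La\,\Theta_s\le\gamma Q_\eps[u_\eps]+o(1).
\end{equation}
As $Z[u_\eps]\le C\La$, \eqref{smoothing} gives $\Delta(u_\eps,s,\sigma)\le C\sigma^2+C/\La$. So Lemma \ref{lem-conc} applies. Since $\Theta_s\to0$, we have $\iint\varphi(|y-y'|^2)\,d\nu^jd\nu^j=0$. After a fixed shift of $x^j_\eps$ this means $\nu^j=A_j\otimes\delta_0$. Now \eqref{superadd} with $a_\eps=4\pi\om^2e^{-2s\eps^2\om^2-|\eta|^2}$ shows that $A_j\in H^1(\R)$ and, by \eqref{goodscale},
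\[
\kappa\sum_j\int|A_j'|^2\le\liminf\gamma Q_\eps[u_\eps].
\]

Let $\zeta_0(y)=e^{-|y|^2/4}$. The Cauchy--Schwarz inequality in Fourier space gives
\[
\Big|\int f(y)\,\zeta_0\Big(\frac{y-y_0}{\sqrt s}\Big)dy\Big|\le\|f\|_s .
\]
By the bound on $\Delta$, the functions $t\mapsto\int\zeta_0\,d\nu^j_{\eps,t}$ are therefore precompact in $L^1_{\rm loc}$, and their limit is $A_j$. Then \eqref{slicewise} follows, because $|\zeta-\zeta(0)\zeta_0|$ vanishes at $0$ and at infinity.

Finally, take $0\le\zeta\le1$ with $\zeta(0)=1$, and put $\zeta_j(y)=\zeta(y/\sqrt s-y^j_\eps)$. The sharp Sobolev inequality in $BV(\R^2)$ gives
\[
2\sqrt\pi\Big(\int\zeta_j^2\,u_\eps(t)\,dy\Big)^{1/2}\le\int\zeta_j|\nabla_yu_\eps(t)|+Cs^{-1/2}\A[u_\eps](t).
\]
Integrate over $|t-t^j_\eps|<T$ and sum over finitely many $j$. The regions involved are disjoint for small $\eps$. By \eqref{slicewise} and Fatou's lemma, $2\sqrt\pi\sum_j\int\sqrt{A_j}\le\liminf P_0[u_\eps]$.

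\emph{The case $n=2$.} Take $s_\eps=\eps^{-2}$, so that $\gamma Q_\eps[u_\eps]=Q_1[\nu_\eps]$. We use the elementary bound
\begin{equation}\label{elem}
\min\{1,\sigma^2\om^2\}\min\{1,(\sigma\eta)^{-2}\}\le2\om^2/|\xi|^2 .
\end{equation}
It gives $\Delta(u_\eps,\sigma^2\eps^{-2},\sigma)\le C\sigma Q_1[\nu_\eps]$. Hence Lemma \ref{lem-conc} applies, and $\sum_jQ_1[\nu^j]\le\liminf Q_1[\nu_\eps]$.

Let $f_\eps$ be the convolution of $\nu_\eps$ in $y$ with $\frac1{2\sigma}\chi_{(-\sigma,\sigma)}$. Almost every slice of $u_\eps$ is a finite union of intervals, so $|\{f_\eps>0\}|\le\eps+\sigma P_0[u_\eps]$. For $|h|\le\sigma$, \eqref{elem} gives $\|f_\eps(\cdot+he_1)-f_\eps\|_{L^2}\le C$. The $L^1$ norm of this difference is thus at most $C\sqrt{\eps+\sigma}$. Therefore $B(t)=\int\zeta\,d\nu^j_{\eps,t}$ satisfies
\[
\|B(\cdot+h)-B\|_{L^1}\le C_\zeta(\sigma+\sqrt{\eps+\sigma}).
\]
The Riesz--Kolmogorov theorem, applied to a countable dense family of $\zeta$, proves \eqref{slicewise}. Along a subsequence we also get $\nu^j_{\eps,t}\to\nu^j_t$ vaguely for a.e.\ $t$.

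For such $t$, the measure $\nu^j_{\eps,t}$ is $\eps^{-1}$ times the characteristic function of a set whose measure is locally $O(\eps)$. Take any interval centred at a point of $\spt\nu^j_t$. For small $\eps$ the set meets its middle third in positive measure and fills neither outer third. So it has at least two boundary points in the interval. Fatou's lemma on large disjoint boxes around the $x^j_\eps$ now gives $2\sum_j\int\#\spt\nu^j_t\,dt\le\liminf P_0[u_\eps]$. \qed

\subsection{Proof of Theorem \ref{thm-gamma}}

Two of the constructions use a randomly shifted grid, with expectation $\E$. If $X_k,X_k'\ge0$, $\limsup\E X_k\le c$ and $\E X'_k\to0$, then there are outcomes with $\limsup X_k\le c$ and $X'_k\to0$. To see this, consider $X_k+K_kX_k'$ with $K_k\to\infty$ slowly.

Call a planar needle \emph{simple} if it is a finite sum $\sum_iA_i\otimes\delta_{z_i}$ with distinct $z_i$ and compactly supported Lipschitz functions $A_i\ge0$.

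\begin{lemma}[Density for $n=2$]\label{lem-dense}
If $F_2[m]<\infty$, there are simple needles $m^k$ with $m^k\to m$ weakly, $\A[m^k]\to\A[m]$ in $L^1$ and $\limsup F_2[m^k]\le F_2[m]$.
\end{lemma}

\begin{proof}
Let $g_\beta(t,y)=m_t([y-\frac\beta2,y+\frac\beta2))$. Let $(t_i,z_j)$ be the points of the lattice $\tau\Z^2$ after a uniformly distributed shift, and put
\[
m^\tau=\sum_{i,j}g_\tau(t_i,z_j)\,\big(1-|t-t_i|/\tau\big)_+\,dt\otimes\delta_{z_j}.
\]
For bounded Lipschitz $\zeta$, the function $\int\zeta\,dm^\tau_t$ differs by at most $\tau\,{\rm Lip}(\zeta)\A[m^\tau]$ from the piecewise affine interpolant of $\int\zeta\,dm_t$. By continuity of translations, such interpolants converge in $L^1$ in expectation. This gives the two convergences. It remains to show that $\limsup_{\tau\to0}\E F_2[m^\tau]\le F_2[m]$. We can then pass to finite partial sums, because the coefficients are summable almost surely, so that the series converges absolutely in the norm $Q_1^{1/2}$.

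\emph{Field energy.} Let $a(\xi)=\om^2/|\xi|^2$ and $S(x)=4x^{-2}\sin^2(x/2)$. Parseval's identity with respect to the shift gives
\[
\E Q_1[m^\tau]=\int M(\tau\xi)|\wh m|^2\,d\xi,\qquad
M(\xi)=S(\eta)\sum_{k\in2\pi\Z^2}S(\om+k_1)^2a(\xi+k).
\]
We claim that $M\le Ca$. From $\sum_{k_2}a(\om,\eta+k_2)\le C(1+|\om|)$ we get $M\le C/(1+\eta^2)$, which suffices for $|\om|\ge1$. For $|\om|\le1$, the terms with $k_1\ne0$ contribute at most $C\om^4/(1+\eta^2)$. Those with $k_1=0$ contribute at most $\min\{C,\om^2/\eta^2\}$, because $\sum_{k_2}(\eta+k_2)^{-2}=(4\sin^2(\eta/2))^{-1}$. This proves the claim. Since $M(\tau\xi)\to a(\xi)$ for $\xi\ne0$, we obtain $\E Q_1[m^\tau]\to Q_1[m]$.

\emph{Length.} Let $\Sigma_t=\spt m_t$, and let $\lambda$ be the finite measure $dt\otimes\sum_{z\in\Sigma_t}\delta_z$. Then
\begin{align*}
\E\int\#\spt m^\tau_t\,dt&=\frac1\tau\int\big|(\Sigma_t\cup\Sigma_{t+\tau})+(-\tfrac\tau2,\tfrac\tau2)\big|\,dt\\
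&\le|\lambda|+\int\min\Big\{1,\frac{\dist(z,\Sigma_{t+\tau})}\tau\Big\}\,d\lambda(t,z).
\end{align*}
Fix $\theta\in(0,1)$, put $\beta=\theta\tau$, and let $N$ be the set of $(t,z)$ with $m_t(\{z\})\ge\theta$ and $\dist(z,\Sigma_{t+\tau})>\beta$. For such a point, $g_\beta(t+\tau,\cdot)$ vanishes within distance $\beta/2$ of $z$. Hence, by \eqref{elem},
\[
\theta^2\beta\,\lambda(N)\le\|g_\beta(\cdot+\tau e_1)-g_\beta\|_{L^2}^2\le C\tau^2Q_1[m].
\]
So $\lambda(N)\to0$ as $\tau\to0$. The last integral in the length estimate is therefore at most $\theta|\lambda|+\lambda(\{m_t(\{z\})<\theta\})+o(1)$. Now let $\theta\to0$.
\end{proof}

\begin{lemma}[Round needles for $n=3$]\label{lem-round}
Let $A=\pi r^2$ be Lipschitz with compact support, $A'\in BV$ and $\int_{\{A>0\}}|A'|^2|\ln A|<\infty$. Let $Y$ be Lipschitz and $u=\chi_{\{|y-Y(t)|<r(t)\}}$. Then $P_\eps[u]=2\sqrt\pi\int\sqrt A+O(\eps)$ and
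\[
Q_\eps[u]=\frac\La{2\pi}\int|A'|^2+w[A]+\frac12\int A|Y'|^2+o(1).
\]
Moreover $\Psi(\xi)=\om^2\big(|\wh u(\xi)|^2-\chi_{\{|\eta|<1\}}|\wh u(\om,0)|^2\big)$ satisfies $\int|\Psi||\eta|^{-2}d\xi<\infty$.
\end{lemma}

\begin{proof}
The first assertion holds because $u\in BV$. We have $\wh{u(t)}(\eta)=e^{-i\eta\cdot Y(t)}b(t,\eta)$, where $b$ is real, $\int b^2d\eta=A$, and $\partial_tb=\frac1{2\pi}A'J_0(r|\eta|)$ with the Bessel function $J_0$. Thus
\begin{equation}\label{phase}
|\partial_t\wh{u(t)}(\eta)|^2=|\partial_tb|^2+(\eta\cdot Y')^2b^2 .
\end{equation}
For $|\eta|<1$, the function $\partial_t\wh{u(t)}(\eta)-A'/2\pi$ has $L^2(dt)$ norm at most $C|\eta|$, so $\int|\Psi|\,d\om\le C|\eta|$. For $|\eta|>1$ we use \eqref{phase} and $J_0(k)^2\le C/(1+k)$. This proves the integrability. By dominated convergence and \eqref{phase},
\[
\int\frac{\Psi\,d\xi}{\eps^2\om^2+|\eta|^2}\to\frac1{2\pi}\int|A'|^2\int_0^\infty\big(J_0(rk)^2-\chi_{\{k<1\}}\big)\frac{dk}k\,dt+\frac12\int A|Y'|^2 .
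\]
The inner integral equals $\ln(2/r)-\gamma_E$. This follows by expanding at $z=0$ the Weber--Schafheitlin formula
\[
\int_0^\infty J_0(k)^2k^{z-1}dk=\frac{2^{z-1}\Gamma(z/2)\Gamma(1-z)}{\Gamma(1-z/2)^3},\qquad0<z<1.
\]
Since $|\om\wh A|\le C/(1+|\om|)$, the remaining part of $Q_\eps[u]$ is
\[
\frac1{4\pi}\int\om^2\ln\Big(1+\frac1{\eps^2\om^2}\Big)|\wh A|^2\,d\om=\frac1{2\pi}\int\om^2(\La-\ln|\om|)|\wh A|^2\,d\om+o(1).\qedhere
\]
\end{proof}

\begin{proposition}[Recovery of one needle]\label{prp-rec}
If $F_n[v]<\infty$, there are $u_\eps\in BV(\R^n;\{0,1\})$ with $\A[u_\eps]\to\A[v]$ in $L^1$ and $\limsup E_\eps[u_\eps]\le F_n[v]$. For $n\ge4$ they satisfy $u_\eps\to v$ in $L^1$.
\end{proposition}

\begin{proof}
\emph{The case $n=2$.} By Lemma \ref{lem-dense} we may assume that $v=\sum A_i\otimes\delta_{z_i}$ is simple. Let $u_\eps=\sum_i\chi_{\{|y-z_i/\eps|<A_i(t)/2\}}$. The sets are disjoint for small $\eps$, and $P_\eps[u_\eps]\to2\sum|\{A_i>0\}|$. Let $\nu_\eps$ be the image of $u_\eps\,dx$ under $y\mapsto\eps y$. The Fourier transform of $\nu_\eps-v$ in $y$ is
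\[
\frac1{\sqrt{2\pi}}\sum_ie^{-i\eta z_i}\Big(\frac2{\eps\eta}\sin\frac{\eps\eta A_i(t)}2-A_i(t)\Big).
\]
It is bounded in $H^1(dt)$ uniformly in $\eps$ and $\eta$, and tends to zero in $H^1(dt)$ for each $\eta$. As $\om^2/|\xi|^2\le(1+\om^2)/(1+\eta^2)$, we get $Q_1[\nu_\eps-v]\to0$. Hence $\gamma Q_\eps[u_\eps]\to Q_1[v]$.

\emph{The case $n=3$} (cf.\ \cite{KS}). Replace $A$ by $(A-\delta)_+$ and then by a piecewise affine interpolant. Apply Lemma \ref{lem-round} with $Y=0$ and take a diagonal sequence.

\emph{The case $n\ge4$.} Here $\partial_tv$ need not be a measure. Let $\varrho(h)=\|v(\cdot+he_1)-v\|_{L^1}$, which is also the squared $L^2$ norm. By \eqref{highfreq},
\[
\varrho(h)\le CbP_0[v]+\frac{h^2}{b^2}\int\min\{1,b^2|\eta|^2\}\frac{\om^2}{|\eta|^2}|\wh v|^2\,d\xi .
\]
The integral tends to zero with $b$. Taking $b=\theta|h|^{2/3}$ with $\theta$ arbitrarily small, we find $\varrho(h)=o(|h|^{2/3})$.

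Let $\tau=\eps^3$, let $(t_i)$ be a random shift of $\tau\Z$, and set $u_\eps(t)=v(t_i)$ on $[t_i,t_{i+1})$. Then $\E P_0[u_\eps]=P_0[v]$ and
\[
\eps\,\E\int|\partial_tu_\eps|=\frac{\varrho(\eps^3)}{\eps^2}\to0,\qquad
\eps^{-2}\E\|u_\eps-v\|_{L^1}\le\eps^{-2}\sup_{|h|\le\eps^3}\varrho(h)\to0 .
\]
Since $Q_\eps[v]\le Q_0[v]$ and $Q_\eps[u_\eps-v]\le\eps^{-2}\|u_\eps-v\|_{L^1}$, suitable shifts give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gamma}]
For (1), we may pass to a subsequence of bounded energy realizing the $\liminf$ and apply Theorem \ref{thm-comp}. Since $\A[u_\eps]$ is tight, each sequence $t^j_\eps$ is bounded, and we may assume that it converges to some $t^j$. Then $A=\sum_j\A[v_j](\cdot-t^j)$, which proves (1).

For (2), take finitely many needles from an almost optimal family, with total mass close to $1$, and apply Proposition \ref{prp-rec} to each. For fixed $\eps$, intersect the resulting sets with suitable large balls. This changes them arbitrarily little in $BV$ and in $L^2$. Then translate them far apart in $y$. The perimeters add, and the mixed terms in $Q_\eps$ tend to zero by the Riemann--Lebesgue lemma. A dilation in $t$ by a factor $\lambda$ multiplies $E_\eps$ by at most $\max\{\lambda,1/\lambda\}$, and we use it to restore unit mass. A diagonal sequence proves (2).

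For $n\ge4$ and the topology of $L^1(\R^n)$, the upper bound is Proposition \ref{prp-rec} with the same correction of the mass. The lower bound follows from Fatou's lemma and the lower semicontinuity of $P_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-limit}}

Let $\alpha_2=\frac23$ and $\alpha_n=\frac{2n-1}{2n+1}$ for $n\ge3$. Then
\begin{equation}\label{concave}
F_n[v]\ge e_n|v|^{\alpha_n}.
\end{equation}
For $n\ge3$ this follows by stretching $t$ by $\lambda^3$ and $y$ by $\lambda^2$. For $n=2$ we stretch both variables by $\lambda^2$ and multiply the mass by $\lambda^3$.

We have $e_n<\infty$. For $n\ge4$ a double cone has finite energy, because a sphere in $\R^d$ has finite Newtonian energy. Theorem \ref{thm-gamma} gives $\limsup\inf_\cA E_\eps\le e_n$. Apply Theorem \ref{thm-comp} to any sequence with $\limsup E_\eps[u_\eps]\le e_n$. Nonzero needles have positive energy, so $e_n>0$. By \eqref{concave},
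\[
e_n\sum_j|v_j|^{\alpha_n}\le\sum_jF_n[v_j]\le\liminf E_\eps[u_\eps]\le e_n .
\]
Since $\sum|v_j|=1$ and $\alpha_n<1$, there is exactly one needle, and it is a minimizer. It remains to identify it for $n=2,3$.

\emph{The case $n=3$.} For $B>0$ let $W_B(a)=\sqrt a-a/\sqrt B$, which is nonnegative on $[0,B]$. If $A\in H^1$ has unit mass and maximum $B$, then
\[
F_3[A]=2\sqrt{\pi/B}+\int\big(2\sqrt\pi\,W_B(A)+\kappa|A'|^2\big)dt\ge\Phi(B),
\]
where, writing $B=\pi\rho^2$,
\begin{equation}\label{Phi}
\Phi(B):=2\sqrt{\pi/B}+4\int_0^B\big(2\sqrt\pi\,\kappa W_B(a)\big)^{1/2}da=\frac2\rho+\frac{\pi^2}{2\sqrt7}\,\rho^{5/2}.
\end{equation}
This is minimal exactly at $\rho=\rho_*$, with value $14/(5\rho_*)$. Equality holds precisely when $\rho=\rho_*$, the function $A=\pi r^2$ is monotone on both sides of a maximum point, and $r|r'|^2=7(1-r/\rho_*)$ where $r>0$. The solutions are the translates of \eqref{cycloid}, possibly with a plateau inserted at the top. The profile \eqref{cycloid} has mass $5\pi^2\rho_*^{7/2}/(8\sqrt7)=1$. So it is admissible, and there is no plateau.

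\emph{The case $n=2$.} First let $m=A\otimes\delta_0$ have unit mass, with $|\{A>0\}|=2\ell$. Symmetric decreasing rearrangement does not increase the $\dot H^{1/2}$ norm, and it decreases the norm unless $A$ is a translate of its rearrangement \cite[Thm.~A.1]{FS}. So assume that $A$ vanishes outside $(-\ell,\ell)$. On this interval the function $A_\ell=\frac2{\pi\ell^2}(\ell^2-t^2)_+^{1/2}$ satisfies $|\partial_t|A_\ell=\frac2{\pi\ell^2}$. Therefore
\[
F_2[A\otimes\delta_0]=4\ell+\frac1{\pi\ell^2}+\frac12\|A-A_\ell\|^2_{\dot H^{1/2}}\ge6\ell_2,
\]
with equality only for $A=A_*$.

For a general needle $m$, let $\Pi_pm$ be its image under $(t,y)\mapsto t+py$. The substitution $\eta=p\om$ gives
\[
Q_1[m]=\int_\R\frac12\|\Pi_pm\|^2_{\dot H^{1/2}}\,\frac{dp}{\pi(1+p^2)} .
\]
If $m$ is simple, then $\Pi_pm=\sum A_i(\cdot-pz_i)$ is positive on a set of measure at most $\int\#\spt m_t\,dt$. Hence
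\begin{equation}\label{radon}
F_2[m]\ge\int_\R F_2[\Pi_pm\otimes\delta_0]\,\frac{dp}{\pi(1+p^2)}\ge6\ell_2|m|^{2/3}.
\end{equation}
Lemma \ref{lem-dense} now gives $e_2=6\ell_2$.

Let $m$ be a minimizer and let $m^k$ be as in that lemma. By \eqref{radon}, along a subsequence $F_2[\Pi_pm^k\otimes\delta_0]\to e_2$ for a.e.\ $p$. For such $p$, the functions $\Pi_pm^k$ converge to $\Pi_pm$ weakly in $H^{1/2}$ and strongly in $L^2_{\rm loc}$. By lower semicontinuity, $\Pi_pm$ is a translate of $A_*$. So the variance of $t+py$ under $m$ has the same finite value for a.e.\ $p$. The variance of $y$ must then vanish, and $m$ is a translate of $A_*\otimes\delta_0$. \qed

\subsection{Proof of Theorem \ref{thm-second}}

Throughout this subsection $n=3$. The main point is that every scale in \eqref{scales} obeys the sharp lower bound, with an error that is integrable against $ds/s$ between $1$ and $\eps^{-2}$.

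\begin{proposition}[Sharp bound at one scale]\label{prp-scale}
There is a universal constant $C$ such that, for all $u\in\cA$ and $s\ge1$,
\[
P_0[u]+\kappa D_s[u]\ge e_3-Cs^{-1/3}-C\big(s\eps^2Z[u]\big)^{1/12}.
\]
\end{proposition}

\begin{proof}
We may assume that the left side is at most $e_3$ and that $s\eps^2Z[u]$ is small. Write $A=\A[u]$ and $a(t)=\|u(t)\|_s\le A(t)$, and let $p(t)$ be the perimeter of the slice.

\emph{Step 1: one slice.} Cut the slice along a square grid of side $\beta=s^{1/3}$. By averaging, the grid can be placed so that it meets the slice in length at most $2A/\beta$. The areas $A_i$ of the pieces satisfy
\[
2\sqrt\pi\sum_i\sqrt{A_i}\le p+4A/\beta,\qquad\sum_iA_i^2\le e^{\beta^2/2s}a^2,
\]
by the isoperimetric inequality and the definition of $\|\cdot\|_s$. H\"older's inequality gives $A^{3/2}\le(\sum\sqrt{A_i})(\sum A_i^2)^{1/2}$. Put $f=e^{\beta^2/4s}(p+4A/\beta)/(2\sqrt\pi)$. We obtain the first of the following inequalities, and the other two follow from it since $a\le A$:
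\begin{equation}\label{slice}
A^{3/2}\le fa,\qquad\sqrt a\le f,\qquad A\le f\sqrt a .
\end{equation}
Also $2\sqrt\pi\int f\le P_0[u]+Cs^{-1/3}\le C$.

\emph{Step 2: smoothing.} Let $g(t)=\|V(t)\|_s$, with $V$ as in \eqref{smoothing}. Then
\[
\int|g'|^2\le D_s[u]\le C,\qquad\int g\le1,\qquad\|a-g\|_{L^2}\le\theta^3,\qquad\theta:=C(s\eps^2Z[u])^{1/6}.
\]
In particular $g\le C$ and $g$ vanishes at infinity. The set $N=\{|a-g|>\theta^2\}$ has measure at most $\theta^2$, and $\int_Na^2\le C\theta^2$. By \eqref{slice},
\[
\int_NA\le\Big(\int f\Big)^{2/3}\Big(\int_Na^2\Big)^{1/3}\le C\theta^{2/3}.
\]

\emph{Step 3: conclusion.} Let $B=\max g+\theta^2$. Outside $N$ we have $a\le B$, so \eqref{slice} gives
\[
f-A/\sqrt B\ge f\big(1-\sqrt{a/B}\big)\ge W_B(a)\ge0 .
\]
Integrating shows first that $B\ge c$. The set $U=\{g>\sqrt\theta\}$ has measure at most $\theta^{-1/2}$. Outside $N$ we have $|W_B(a)-W_B(g)|\le C\theta$, and on $N$ we have $W_B(g)\le C$. Hence
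\[
\int f\ge B^{-1/2}+\int_UW_B(g)\,dt-C\sqrt\theta .
\]
On $U$, the function $g$ runs at least twice through $(\sqrt\theta,B-\theta^2)$. With \eqref{Phi} we conclude that
\[
2\sqrt\pi\int f+\kappa\int|g'|^2\ge\Phi(B)-C\sqrt\theta\ge e_3-C\sqrt\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-second}]
For fixed $M\ge1$ we separate the two ends of \eqref{scales}:
\begin{align*}
H^\eps_M[u]&=\int\om^2\,\frac{1-e^{-Mq}}q\,|\wh u|^2\,d\xi,\\
K^\eps_M[u]&=Z[u]+\int\frac{\om^2}q\,e^{-q/(M\eps^2)}|\wh u|^2\,d\xi=\int k_M(\om,\eta)\,|\wh u(\om,\eps\eta)|^2\,d\xi .
\end{align*}
The last identity is a change of variables, and $k_M\ge0$ does not depend on $\eps$. These formulas also define $H^0_M$ and $K^0_M$. By \eqref{scales}, for small $\eps$,
\begin{equation}\label{identity}
\begin{split}
G_\eps={}&\La(P_\eps-P_0)+(P_0-e_3)\ln M+\tfrac17(H^\eps_M+K^\eps_M)\\
&+\int_M^{1/(M\eps^2)}(P_0+\kappa D_s-e_3)\,\frac{ds}{2s}.
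\end{split}
\end{equation}
Proposition \ref{prp-scale} therefore gives
\begin{equation}\label{lower}
G_\eps\ge(P_0-e_3)\ln M+\tfrac17(H^\eps_M+K^\eps_M)-C\Big(\frac{1+Z}M\Big)^{1/12}\qquad\text{on }\cA .
\end{equation}

\emph{Compactness.} Let $G_\eps[u_\eps]\le C$. Since $K^\eps_1\ge Z$, \eqref{lower} with $M=1$ yields
\[
H^\eps_1[u_\eps]+Z[u_\eps]\le C.
\]
As $(1-e^{-q})/q\ge1/(1+q)$, Lemma \ref{lem-sets} applies and produces sets $v_j$.

By Theorem \ref{thm-limit} we may also assume that $\A[u_\eps]\to A_*$ in $L^1$. The two parts of the energy were bounded separately in the proof of Theorem \ref{thm-comp}, so $P_0[u_\eps]\to2\sqrt\pi\int\sqrt{A_*}=P_0[u_*]$. The shifts $t^j_\eps$ are bounded and can be absorbed into $v_j$. Then $\sum_j\A[v_j]=A_*$ and
\[
2\sqrt\pi\int\sum_j\sqrt{\A[v_j]}\le\sum_jP_0[v_j]\le2\sqrt\pi\int\sqrt{A_*}.
\]
So for a.e.\ $t\in I_*$ exactly one of the slices $v_j(t)$ is nonzero, and it is a disc of radius $r_*(t)$.

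By \eqref{superadd}, $\int\om^2(1+|\eta|^2)^{-1}|\wh{v_j}|^2<\infty$. Thus $t\mapsto v_j(t)$ is continuous with values in $H^{-1}(\R^2)$. Its norm is either zero or the norm of a disc of radius $r_*(t)$, which is positive and continuous on the interval $I_*$. Hence there is only one $v_j$, and it equals $u_Y$ with $Y$ continuous. In particular $u_\eps\to u_Y$ in $L^1$ after translations.

For a.e.\ $\eta$, the function $e^{-i\eta\cdot Y(t)}b(t,\eta)$ belongs to $H^1(dt)$. For small $|\eta|$, the factor $b$ is smooth and positive on $I_*$. Using two independent such vectors $\eta$, we get $Y\in H^1_{\rm loc}(I_*)$. So \eqref{phase} holds for $u_Y$.

\emph{Liminf estimate.} In the situation above, $\wh{u_\eps}\to\wh{u_Y}$ uniformly. Fatou's lemma and \eqref{phase} give
\begin{align*}
\liminf K^\eps_M[u_\eps]&\ge K^0_M[u_*],\\
\liminf H^\eps_M[u_\eps]&\ge H^0_M[u_*]+\iint\frac{1-e^{-M|\eta|^2}}{|\eta|^2}(\eta\cdot Y')^2b^2\,d\eta\,dt .
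\end{align*}
As $M\to\infty$, the double integral increases to $\frac12\int A_*|Y'|^2$.

We compare with $u_*$. Lemma \ref{lem-round} applies to it, because $|A_*'|=2\pi(7r_*(1-r_*/\rho_*))^{1/2}$. We have $H^\eps_M[u_*]\le H^0_M[u_*]<\infty$. In the original variables, the multiplier of $K^\eps_M$ is at most $\om^2/|\eta|^2$ and tends to zero a.e. The integrability of $|\Psi||\eta|^{-2}$ therefore gives $K^\eps_M[u_*]\to K^0_M[u_*]$. This limit is finite, since $\int k_M\,d\eta\le C\om^2(1+\ln_+(M/\om^2))$. Finally $|J_0|\le1$ gives $D_s[u_*]\le\int|A_*'|^2$, so the integral in \eqref{identity} is nonpositive for $u_*$. Thus
\[
\limsup G_\eps[u_*]\le(P_0[u_*]-e_3)\ln M+\tfrac17\big(H^0_M[u_*]+K^0_M[u_*]\big).
\]
By Lemma \ref{lem-round}, the left side equals $w[A_*]/7$. Inserting these estimates into \eqref{lower} and letting $M\to\infty$ yields
\[
\liminf G_\eps[u_\eps]\ge\frac17w[A_*]+\frac1{14}\int A_*|Y'|^2 .
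\]

\emph{Limsup estimate.} For Lipschitz $Y$, the constant sequence $u_Y$ attains this value by Lemma \ref{lem-round}. For general $Y$, truncate $Y'$, keep $Y(0)$ fixed and take a diagonal sequence.

The limit functional is minimal exactly for constant $Y$. This gives the convergence of minimizers and $\min E_\eps=e_3+(w[A_*]+o(1))/(7\La)$. Formula \eqref{expansion} follows from $RL=\mu^{5/7}(7\La)^{1/7}$ and $7\La=\ln\mu+3\ln\ln\mu+o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-length}}

For functions on $\R^d$ and $h>0$ define
\[
[f]_h^2=\frac\gamma{2\eps^3}\int|\eta|e^{-h|\eta|/\eps}|\wh f|^2\,d\eta .
\]
This is nonincreasing in $h$. Since $\gamma\eps^{n-3}\le1$, the associated bilinear form satisfies
\begin{equation}\label{far}
|[f,g]_h|\le Ch^{-n}\|f\|_{L^1}\|g\|_{L^1}.
\end{equation}
The identity $\int_0^\infty ke^{-hk}(1-\cos h\om)\,dh=\om^2/(\om^2+k^2)$, with $k=|\eta|/\eps$, gives
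\[
\gamma Q_\eps[u]=\iint_{t'<t}[u(t)-u(t')]^2_{t-t'}\,dt'dt .
\]
For a minimizer $u=u_\eps$ we consider the mass and the energy beyond the position $a$:
\[
m(a)=\int_a^\infty\A[u],\qquad
T(a)=P_\eps[u;\{t>a\}]+\iint_{a<t'<t}[u(t)-u(t')]^2_{t-t'}\le C .
\]
Here $P_\eps[u;U]$ is the part of $P_\eps[u]$ in $U$.

Theorem \ref{thm-limit} for large $\mu$, and the isoperimetric inequality for bounded $\mu$, show that $\min\cE\ge c\mu^{\alpha_n}$ for all $\mu>0$, with an additional factor $\ln^{1/7}(2+\mu)$ if $n=3$. For large $\mu$ the reverse bound holds as well. So there is $\alpha=\alpha(n)>0$ such that $|v|\le CE_\eps[v]^{1+\alpha}$ for all characteristic functions with $|v|\le2$. The reflected function $v(t)=u(a+|t|)$ has $E_\eps[v]\le4T(a)$, by the monotonicity of $[\cdot]_h$. Hence
\begin{equation}\label{massenergy}
m(a)\le CT(a)^{1+\alpha}.
\end{equation}

\begin{lemma}[Cutting off a tail]\label{lem-cut}
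If $m(a)\le\frac1{10}$ and $\theta,\delta\in(0,1]$, then
\[
T(a+2\delta)\le15\,\theta\,T(a)+C(\theta\delta)^{-n-1}m(a).
\]
\end{lemma}

\begin{proof}
Write $m=m(a)$, $T=T(a)$ and $\ell=\theta\delta$. Choose $t_0\in(a+\delta,a+2\delta)$ such that $u(t_0)$ is the trace of $u$ from both sides, and such that its area $A_0$ and perimeter $p_0$ satisfy
\[
A_0\le\frac{3m}\delta,\qquad p_0+\int_a^{t_0}[u(t_0)-u(t')]^2_{t_0-t'}\,dt'\le\frac{3T}\delta .
\]
Let $f(y)=\dist(y_1,2\Z)$ and $v(t,y)=u(t_0,y)\chi_{\{t-t_0<\ell f(y)\}}$. Define $\tilde u=u$ for $t<t_0$ and $\tilde u=v$ for $t>t_0$. The mass of $\tilde u$ differs from $1$ by at most $3m$. Correcting it by a dilation in $t$ and using minimality, we get $E_\eps[u]\le E_\eps[\tilde u]+Cm$.

The perimeter of $\tilde u$ in $\{t\ge t_0\}$ is at most $\ell p_0+(\ell+\eps)A_0\le3\theta T+6m/\delta$. In the field energy only the pairs $t'<t$ with $t>t_0$ change. Call such a pair \emph{near} if $t_0-\ell<t'<t<t_0+2\ell$.

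Consider first the pairs that are not near. If $t'<t_0$, then $t-t'>\ell$, and the integrand increases by at most
\[
[\tilde u(t)]^2_{t-t'}+2[u(t)-\tilde u(t),u(t')]_{t-t'} .
\]
If $t'>t_0$, the new integrand is $[\tilde u(t')]^2_{t-t'}$, and it vanishes unless $t-t'>\ell$. By \eqref{far} and $\ell A_0\le3m$, these terms contribute at most $C\ell^{-n}m$.

For near pairs, the new integrand is at most
\[
2[v(t)-v(t')]^2_{t-t'}+2\chi_{\{t'<t_0\}}[u(t_0)-u(t')]^2_{t_0-t'} .
\]
The second term contributes at most $12\theta T$. To estimate the first, let $\sigma_t=-\partial_tv(t)$. This is $\ell^{-1}\mathcal H^{d-1}$ restricted to the part of the slice $u(t_0)$ in the hyperplanes $\{\ell f=t-t_0\}$. There is at most one such hyperplane in each strip $i<y_1<i+1$. Therefore, for a.e.\ $t$,
\[
|\sigma_t|\le\frac{p_0+A_0}\ell,\qquad(1-\Delta_y)^{-1}\sigma_t\le\frac C\ell,\qquad\text{and}\qquad\int|\sigma_t|\,dt=A_0 .
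\]
In every dimension $\gamma\int_{|\eta|<1}(\eps^2+|\eta|^2)^{-1}d\eta\le C$. Splitting at $|\eta|=1$, we see that the first term contributes at most
\[
2\int_0^3h^2\int[\sigma_t]_h^2\,dt\,dh\le C\gamma\iint\frac{|\wh{\sigma_t}|^2}{\eps^2+|\eta|^2}\,d\eta\,dt
\le C\int\Big(|\sigma_t|^2+\frac{|\sigma_t|}\ell\Big)dt\le C\ell^{-3}m .
\]
The part of $E_\eps[u]$ that was discarded in this comparison is at least $T(t_0)\ge T(a+2\delta)$. Adding the estimates proves the lemma.
\end{proof}

We finish with an iteration of De Giorgi type. Fix $\delta\in(0,1]$, and let $\lambda=2^{-(n+1)/\alpha}$. Given $a_0$, put $a_{k+1}=a_k+2^{1-k}\delta$. Suppose that $T(a_0)$ is small. Then Lemma \ref{lem-cut} with $\theta=\lambda/30$ and \eqref{massenergy} give
\[
T(a_{k+1})\le\Big(\frac\lambda2+C_\delta\,2^{k(n+1)}T(a_k)^\alpha\Big)T(a_k).
\]
If $C_\delta T(a_0)^\alpha\le\lambda/2$, induction yields $T(a_k)\le\lambda^kT(a_0)$, and so $m(a_0+4\delta)=0$. One more application of Lemma \ref{lem-cut}, with a small fixed $\theta$, shows that $a_0=a+2\delta$ meets this condition if $m(a)$ is small enough. Hence there is $m_\delta>0$, independent of $\eps$, such that
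\[
m(a)\le m_\delta\quad\Longrightarrow\quad u_\eps=0\ \text{ a.e.\ in }\{t>a+6\delta\}.
\]
The same holds at the other end. By Theorem \ref{thm-limit}, every sequence of minimizers has a subsequence along which translates of $\A[u_\eps]$ converge in $L^1$. Thus $|J_\eps|$ is bounded. For $n=2,3$ the limit has support $[-\ell_n,\ell_n]$, so
\[
2\ell_n\le\liminf|J_\eps|\le\limsup|J_\eps|\le2\ell_n+12\delta .
\]
Letting $\delta\to0$ completes the proof. \qed

\end{document}
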